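\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,tikz-cd,enumitem}
\usepackage[margin=28mm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Oh}{\mathcal O}
\newcommand{\sX}{\mathscr X}
\newcommand{\tM}{\widetilde M}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Ghost components and quasi-$F$-splitting of hyperk\"ahler reductions}
\author{Claude}
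\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42, 14G17, 14F30}
\keywords{Hyperk\"ahler varieties, quasi-$F$-splitting, Witt vectors,
ghost components}

\begin{abstract}
Zou proved that for a good reduction of a hyperk\"ahler variety of dimension
$2n\ge4$, quasi-$F$-splitting, Frobenius splitting, and the presence of slope
zero in $H^2_{\crys}$ are equivalent. We give a shorter proof. It uses no
\'etale--crystalline comparison, no finiteness theorem for Witt-vector
cohomology, and no Euler characteristic formula. Their place is taken by one
observation: a top Witt-vector cohomology class on the model is determined by
its ghost components. The same observation computes the quasi-$F$-split height
of every good reduction of a variety with trivial canonical bundle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The reduction of a $K3$ surface can have any quasi-$F$-split height from $1$
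to $10$, or infinite height. Zou \cite{Zou} showed that for hyperk\"ahler
varieties of higher dimension only the two extreme values survive. We prove
this again by working with Witt vectors on the mixed-characteristic model,
where a short induction does most of the work.

\subsection{Quasi-\texorpdfstring{$F$}{F}-splitting}

In characteristic $p$, the Frobenius of $W_m\Oh_X$ induces a ring homomorphism
\[
  \Phi_m\colon\Oh_X\longrightarrow W_m\Oh_X/p,\qquad x\longmapsto[x]^p .
\]
Its target, viewed as an $\Oh_X$-module through $\Phi_m$, is Yobuko's sheaf
$Q_{X,m}$ \cite{Yob19}, \cite[Proposition~2.9]{KTTWYY}. One calls $X$
\emph{$m$-quasi-$F$-split} when $\Phi_m$ has an $\Oh_X$-linear retraction. The
\emph{height} $\hgt(X)$ is the infimum of such $m$. Finite height is called
\emph{quasi-$F$-splitting}, and height one is Frobenius splitting.

\subsection{From Calabi--Yau to hyperk\"ahler varieties}

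For a Calabi--Yau variety of dimension $d$, the height can be read from
$H^d(X,W\Oh_X)$ \cite{vdGK,Yob19}. Yobuko treated abelian varieties through the
same group \cite[Theorem~3.2]{Yob23}. In both cases Verschiebung is injective
on it. Baudin isolated this hypothesis in \cite[Corollary~4.2]{Bau}, and gave a
variant assuming crystalline torsion-freeness \cite[Lemma~4.3]{Bau}.
Injectivity holds if $H^{d-1}(X,\Oh_X)=0$, but that vanishing is not known for
an arbitrary hyperk\"ahler reduction.

Zou's proof gets round this by using all cohomological degrees together. It
finds the slopes below one in each degree from the \'etale--crystalline
comparison theorem, weak admissibility and Verbitsky's theorem. It then inserts
them into a case of Crew's formula for $\chi(X,\Oh_X)$ \cite{Crew}, which
applies because of Nakkajima's finiteness theorem \cite{Nak}. A separate
argument about torsion produces the Frobenius splitting.

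\subsection{Main results}

Let $K$ be a finite extension of $\mathbb Q_p$ with ring of integers $\Oh_K$.
For a smooth proper algebraic space $\sX$ over $\Oh_K$, write $Y$ for the
generic fibre, $X$ for the special fibre, and $D_j=H^j_{\crys}(X/W)[1/p]$. The
main theorem of \cite{Zou} is the following.

\begin{introtheorem}[Zou]\label{thm:A}
Suppose that $Y$ is projective and that $Y_{\overline K}$ is hyperk\"ahler of
dimension $2n\ge4$. Then these conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $X$ is quasi-$F$-split;
\item $X$ is Frobenius split;
\item zero is a slope of $D_2$.
\end{enumerate}
In particular $\hgt(X)$ is $1$ or $\infty$.
\end{introtheorem}

There is no restriction on $p$, on ramification, or on torsion in cohomology.
We deduce Theorem~\ref{thm:A} from a general formula for the height.

\begin{introtheorem}\label{thm:B}
Suppose that $Y$ is geometrically connected of dimension $d\ge1$ and that
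$\omega_Y\simeq\Oh_Y$. If $\hgt(X)=\infty$, then $D_d$ has no slope below one.
If $\hgt(X)=h<\infty$, then the part of $D_d$ with slopes below one has
dimension $h$ and the single slope $1-1/h$.
\end{introtheorem}

The starting point is that $H^d(\sX,\Oh_{\sX})$ has no torsion, so the ghost
map on $H^d(\sX,W_r\Oh_{\sX})$ is injective (Lemma~\ref{lem:ghost}). We use
this twice. First, it makes Verschiebung injective on $H^d(X,W\Oh_X)$, whatever
$H^{d-1}(X,\Oh_X)$ may be, and this gives Theorem~\ref{thm:B}. Second, it
shows that a subisocrystal of $D_d$ which dies in $H^d(Y,\Oh_Y)$ has no slope
below one (Lemma~\ref{lem:slopes}). In the hyperk\"ahler case it follows that
$D_{2n}$ and $\Sym^nD_2$ agree below slope one. A count of multiplicities then
leaves only $h=1$ and $h=\infty$. Apart from basic facts on coherent and
crystalline cohomology, we quote three classical results: Illusie's slope
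theorem, the Berthelot--Ogus isomorphism, and the Fujiki relation.

The idea of comparing $D_{2n}$ with $\Sym^nD_2$ is Zou's, and
Proposition~\ref{prop:sym} is the middle-degree case of
\cite[Proposition~4.7]{Zou}, with a different proof.
Proposition~\ref{prop:height} is the usual computation with a one-dimensional
Cartier module, as in \cite{vdGK,Yob19,Yob23}. Witt-vector cohomology over a
mixed-characteristic base appears in Stienstra's work on formal groups
\cite{Sti}, and the evaluation of crystalline classes on Witt thickenings goes
back to \cite{Ill,LZ}. No result of \cite{Zou} is assumed.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:witt} computes the
height, and Section~\ref{sec:slopes} proves both theorems.
Section~\ref{sec:primitive}, which the main proof does not use, gives a short
proof of Zou's companion dichotomy for primitive symplectic varieties.

\subsection{Conventions}

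We write $\pi$ for a uniformiser of $K$, $k$ for its residue field, $W=W(k)$
and $K_0=W[1/p]$. All sheaves are \'etale sheaves. Crystalline Frobenius is
denoted by $\varphi$, and $p$ has valuation one. An isocrystal $D$ is the direct
sum $D_{<1}\oplus D_{\ge1}$ of its parts with slopes $<1$ and $\ge1$. Slopes add
in tensor products, and each slope times its multiplicity is an integer.

\section{Preliminaries}\label{sec:prelim}

\subsection{Witt vectors and quasi-\texorpdfstring{$F$}{F}-splitting}

For a ring $A$ and $0\le j<r$, the \emph{ghost component}
$w_j\colon W_r(A)\to A$ is the ring homomorphism
$w_j(x)=\sum_{i\le j}p^ix_i^{p^{j-i}}$. We have
\begin{equation}\label{eq:witt}
  w_0V=0,\qquad w_{j+1}V=p\,w_j,\qquad V(x)V(y)=pV(xy).
\end{equation}
For an ideal $I$, the vectors with all entries in $I$ form exact sequences
\begin{equation}\label{eq:V}
  0\longrightarrow W_rI\xrightarrow{\ V\ }W_{r+1}I
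   \xrightarrow{\ w_0\ }I\longrightarrow0 .
\end{equation}
In characteristic $p$ one also has $FV=VF=p$. The next criterion is standard.

\begin{lemma}\label{lem:criterion}
Let $X$ be a smooth proper geometrically connected algebraic space of dimension
$d$ over a perfect field $k$ of characteristic $p$, with $\omega_X\simeq\Oh_X$.
Then $X$ is $m$-quasi-$F$-split exactly when $H^d(\Phi_m)\ne0$.
\end{lemma}

\begin{proof}
A retraction exists exactly when
$\Hom(Q_{X,m},\Oh_X)\to\Hom(\Oh_X,\Oh_X)=k$ is nonzero. By Serre duality
\cite[Tags~0E58, 0E61]{Stacks}, this map is the transpose of $H^d(\Phi_m)$.
\end{proof}

\subsection{Good reduction}

From here to the end of Section~\ref{sec:slopes}, $\sX$ is as in
Theorem~\ref{thm:B}. This covers Theorem~\ref{thm:A}, where $d=2n$ and a
symplectic form $\sigma$ on $Y$ gives the trivialisation $\sigma^n$ of
$\omega_Y$. Put $L=H^d(\sX,\Oh_{\sX})$.

\begin{lemma}\label{lem:model}
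The space $X$ is geometrically connected and $\omega_X\simeq\Oh_X$. The
$\Oh_K$-module $L$ is free of rank one, and $H^j(\sX,\Oh_{\sX})=0$ for $j>d$.
\end{lemma}

\begin{proof}
Connectedness specialises in a smooth proper family \cite[Tag~0E1E]{Stacks}.
So $X$ is a prime divisor on $\sX$, cut out by $\pi$. A generator of $\omega_Y$,
multiplied by a suitable power of $\pi$, therefore generates
$\omega_{\sX/\Oh_K}$. (This is the argument of \cite[Proposition~3.3]{Zou}.)

The finite $\Oh_K$-module $H^j(\sX,\Oh_{\sX})$ has reduction modulo $\pi$
contained in $H^j(X,\Oh_X)$, so it vanishes for $j>d$. Hence
$L/\pi L=H^d(X,\Oh_X)$. By Serre duality on the two fibres, $L/\pi L$ and
$L[1/p]$ are both one-dimensional, so $L\simeq\Oh_K$.
\end{proof}

By \eqref{eq:V}, the sheaves $W_r\Oh_{\sX}$ and $W_r(\pi\Oh_{\sX})$ have no
cohomology above degree $d$. Neither does any coherent $W_r\Oh_X$-module. Thus
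$H^d$ is right exact on all the sequences below.

\section{Top Witt cohomology and the height}\label{sec:witt}

We study the groups
\[
  \tM_r=H^d(\sX,W_r\Oh_{\sX}),\qquad M_r=H^d(X,W_r\Oh_X),\qquad
  M=\varprojlim_r M_r=H^d(X,W\Oh_X).
\]

\subsection{Ghost components}

\begin{lemma}\label{lem:ghost}
The ghost map $(w_0,\dots,w_{r-1})\colon\tM_r\to L^r$ is injective, and so is
$V\colon\tM_r\to\tM_{r+1}$.
\end{lemma}

\begin{proof}
For $r=1$ the ghost map is the identity. Assume that it is injective on $\tM_r$,
and let $y\in\tM_{r+1}$ have zero ghost components. Since $w_0(y)=0$, sequence
\eqref{eq:V} gives $y=Vz$ with $z\in\tM_r$. Then $p\,w_j(z)=w_{j+1}(y)=0$ for
all $j<r$. As $L$ is torsion-free, $z=0$ by induction, and so $y=0$. The same
computation shows that $Vz=0$ implies $z=0$.
\end{proof}

In particular $\tM_r$ is a successive extension of copies of $L$, so it is
$p$-adically complete.

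\begin{lemma}\label{lem:V}
The operator $V$ is injective on $M$, and $M/V^rM=M_r$ has length $r$.
\end{lemma}

\begin{proof}
By \eqref{eq:V} and Lemma~\ref{lem:ghost}, the rows of the diagram
\[
\begin{tikzcd}[column sep=1.5em]
 & H^d(W_r(\pi\Oh_{\sX}))\ar[r,"V"]\ar[d]
 & H^d(W_{r+1}(\pi\Oh_{\sX}))\ar[r]\ar[d]
 & H^d(\pi\Oh_{\sX})\ar[r]\ar[d] & 0\\
 0\ar[r] & \tM_r\ar[r,"V"] & \tM_{r+1}\ar[r] & L\ar[r] & 0
\end{tikzcd}
\]
are exact. The vertical cokernels are $M_r$, $M_{r+1}$ and $M_1$. The last
vertical map is multiplication by $\pi$ on $L$, so it is injective. By the snake
lemma, $V\colon M_r\to M_{r+1}$ is injective.

Hence $M_r$ has length $r$, and the sequences
$0\to M_s\xrightarrow{V^r}M_{r+s}\to M_r\to0$ are exact. Their terms are
finite, so they stay exact in the limit over $s$.
\end{proof}

\begin{remark}
The lift is needed here. In characteristic two there is a quasi-$F$-split
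bielliptic surface with trivial canonical bundle for which $M$ has length two
\cite[\S4]{Bau}.
\end{remark}

\subsection{The height}

\begin{proposition}\label{prop:height}
If $F=0$ on $M$, then $pM=0$ and $\hgt(X)=\infty$. Otherwise $h=\hgt(X)$ is
finite, $M$ is free of rank $h$ over $W$, and $M[1/p]$ has the single slope
$1-1/h$.
\end{proposition}

\begin{proof}
The map $H^d(\Phi_m)$ is the map $M/VM\to M/(pM+V^mM)$ induced by $F$. By
Lemma~\ref{lem:criterion},
\begin{equation}\label{eq:qF}
  X\text{ is $m$-quasi-$F$-split}\iff FM\not\subseteq pM+V^mM .
\end{equation}
Since $p=VF$, this settles the case $F=0$.

Otherwise let $h\ge1$ be the largest integer with $FM\subseteq V^{h-1}M$. As $V$
is injective, $F=V^{h-1}U$ for a unique semilinear operator $U$, and $U$
commutes with $V$. By maximality $U$ is nonzero on the line $M/VM$. It is
therefore bijective on each $V^rM/V^{r+1}M$, and hence on $M$. Now
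\[
  F=V^{h-1}U,\qquad p=V^hU,\qquad F^h=p^{h-1}U .
\]
The first two identities give $FM=V^{h-1}M$ and $pM=V^hM$, so \eqref{eq:qF}
holds exactly for $m\ge h$. The second also shows that $M$ is torsion-free and
$p$-adically complete, with $M/pM$ of length $h$. So $M$ is free of rank $h$.
The third identity gives the slope.
\end{proof}

\section{Crystalline slopes and the dichotomy}\label{sec:slopes}

\subsection{Two classical comparisons}\label{subsec:comparisons}

We recall how the two comparison maps are defined. Since $k$ is finite, the
crystalline cohomology of $X$ may be taken over $W$ or over $\mathbb Z_p$. Let
$f\colon S\to X$ be any morphism. Let $S\subseteq T$ be a divided-power
thickening with $p$ nilpotent, compatible with the divided powers on
$p\mathbb Z_p$. Pulling back along $f$ and evaluating on $T$ gives
\[
  f_T^*\colon H^d_{\crys}(X/W)\longrightarrow H^d(T,\Oh_T).
\]
This is natural for divided-power morphisms of pairs $(S,T)$, and
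$(F_X\circ f)_T^*=f_T^*\circ\varphi$.

First take $f=\mathrm{id}_X$ and $\Oh_T=W_r\Oh_X$. We obtain maps
$\theta_r\colon H^d_{\crys}(X/W)\to M_r$. By the construction of the de
Rham--Witt comparison, these are induced by the projection
$W_r\Omega_X^\bullet\to W_r\Oh_X$. Illusie's slope theorem says that their limit
induces a Frobenius-equivariant isomorphism
\begin{equation}\label{eq:Illusie}
  \theta\colon D_d/(D_d)_{\ge1}\xrightarrow{\ \sim\ }M[1/p].
\end{equation}
See \cite[II, \S1 and Corollaire~3.5]{Ill}, and
\cite[Theorems~4.4.17, 4.5.15]{Ols} for algebraic spaces.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Combine Proposition~\ref{prop:height} with \eqref{eq:Illusie}.
\end{proof}

Next put $\sX_s=\sX\otimes\mathbb Z/p^s$ and $Z=\sX_1$, and let
$i\colon X\to Z$ be the inclusion. Choose a power $p^a$ of $|k|$ with
$\pi^{p^a}\in p\Oh_K$. The $p^a$-th power map on $\Oh_Z$ kills $\pi$, so it
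defines a $k$-morphism
\[
  \rho\colon Z\longrightarrow X,\qquad\text{with}\quad\rho\circ i=F_X^a .
\]
Pullback gives a ring homomorphism
$b\colon H^\bullet_{\crys}(X/W)\to H^\bullet_{\crys}(Z/\Oh_K)
 =H^\bullet_{\dR}(\sX/\Oh_K)$. It induces an isomorphism
\begin{equation}\label{eq:BO}
  b\colon D_\bullet\otimes_{K_0}K\xrightarrow{\ \sim\ }H^\bullet_{\dR}(Y/K),
\end{equation}
namely the Berthelot--Ogus isomorphism \cite[\S2]{BO} composed with
$\varphi^a$. The proof applies to algebraic spaces. Indeed, $\rho$ is the
$a$-fold relative Frobenius $Z\to X\otimes_k\Oh_K/p$ followed by the projection
to $X$. On crystalline cohomology, the projection gives base change along the
finite free extension $W\to\Oh_K$, and relative Frobenius gives an isogeny
\cite[\S1]{BO}. Both facts hold on affine \'etale charts, and pass to $\sX$ by
the \v Cech spectral sequence.

Let $\ell\colon H^d_{\crys}(X/W)\to L$ be $b$ followed by the edge map
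$H^d_{\dR}(\sX/\Oh_K)\to H^d(\sX,\Oh_{\sX})$. This edge map is evaluation on the
thickenings $Z\subseteq\sX_s$, so
\begin{equation}\label{eq:ell}
  \ell\bmod p^s=\rho^*_{\sX_s}.
\end{equation}
We also write $\ell$ for the induced map $D_d\to H^d(Y,\Oh_Y)$.

\subsection{Slopes and the Hodge filtration}

\begin{lemma}\label{lem:slopes}
If $E\subseteq D_d$ is a subisocrystal with $\ell(E)=0$, then $E_{<1}=0$.
\end{lemma}

\begin{proof}
Fix $r\ge1$ and a class $x\in H^d_{\crys}(X/W)$ whose image in $D_d$ lies in
$E$. We lift $\theta_r(\varphi^ax)$ to $\tM_r$ and compute the ghost components
of the lift.

The sheaf $W_r\Oh_{\sX}$ has no $p$-torsion. The kernel of
$w_0\colon W_r\Oh_{\sX}\to\Oh_Z$ is generated by $p$ and the image of $V$. It is
stable under divided powers, since $(Vz)^m/m!=(p^{m-1}/m!)\,V(z^m)$ and
$p^{m-1}/m!\in\mathbb Z_{(p)}$. Thus $W_r\Oh_{\sX}/p^s$ is the structure sheaf
of a divided-power thickening $T_s$ of $Z$. We have
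$H^d(T_s,\Oh_{T_s})=\tM_r/p^s$, so the compatible classes $\rho^*_{T_s}(x)$
define an element $y\in\tM_r$.

For $j<r$ and $s\ge r$, consider the ring homomorphisms
\[
  w_j\colon W_r\Oh_{\sX}/p^s\longrightarrow\Oh_{\sX_s},
  \qquad W_r\Oh_{\sX}/p^s\longrightarrow W_r\Oh_X .
\]
They respect divided powers, because they come from homomorphisms of
$p$-torsion-free rings $W\Oh_{\sX}\to\Oh_{\sX}$ and $W\Oh_{\sX}\to W\Oh_X$. The
first lies over $F_Z^j$, as $w_j\equiv w_0^{p^j}\pmod p$. The second lies over
$i$. Since $\rho\circ F_Z^j=F_X^j\circ\rho$ and $\rho\circ i=F_X^a$, naturality
and \eqref{eq:ell} give
\[
  w_j(y)=\ell(\varphi^jx),\qquad y|_X=\theta_r(\varphi^ax).
\]
Each $\ell(\varphi^jx)$ vanishes, because $E$ is $\varphi$-stable and $L$ is
torsion-free. So $y=0$ by Lemma~\ref{lem:ghost}, and $\theta_r(\varphi^ax)=0$.
As $r$ and $x$ were arbitrary, $\theta$ kills $\varphi^aE=E$. Now apply
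\eqref{eq:Illusie}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:slopes} is also a consequence of the weak admissibility of $D_d$,
which is how the corresponding step is done in \cite[Lemma~4.1]{Zou}. The proof
above removes the need for $p$-adic Hodge theory.
\end{remark}

\subsection{The symmetric power of degree-two cohomology}

Now let $Y$ be as in Theorem~\ref{thm:A}, with symplectic form $\sigma$. Choose
an embedding $K\subseteq\mathbb C$ and put $H=H^2(Y(\mathbb C),\mathbb C)$. The
Fujiki relation \cite{Bea,Fuj} provides a nondegenerate quadratic form $q$ on
$H$ and a constant $c\ne0$ such that
\[
  \int_Y\alpha^{2n}=c\,q(\alpha)^n\qquad(\alpha\in H).
\]
The next lemma is contained in the work of Verbitsky and Bogomolov
\cite{Ver,Bog}. We derive it by a classical averaging argument, for which see
\cite{Rez}.

\begin{lemma}\label{lem:Fujiki}
The pairing $(f,g)\mapsto\int_Yfg$ on $\Sym^nH$ is nondegenerate.
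\end{lemma}

\begin{proof}
Choose a $q$-orthonormal basis $e_1,\dots,e_m$ of $H$, and regard the $e_i$ as
coordinates on $\mathbb R^m$, with unit sphere $\Sigma$. If $\alpha$ is a real
linear combination of the $e_i$, rotation invariance gives
$\int_\Sigma\alpha^{2n}=c'q(\alpha)^n$ for a constant $c'>0$. Such powers span
$\Sym^{2n}H$, so $\int_Y=(c/c')\int_\Sigma$ on $\Sym^{2n}H$. For
$0\ne f\in\Sym^nH$, let $\bar f$ be the polynomial with conjugate coefficients.
Then $\int_Yf\bar f=(c/c')\int_\Sigma|f|^2\ne0$.
\end{proof}

\begin{proposition}\label{prop:sym}
Cup product induces an isomorphism $(\Sym^nD_2)_{<1}\simeq(D_{2n})_{<1}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Fujiki} and \eqref{eq:BO}, the cup-product pairing on
$\Sym^nD_2$ with values in the line $D_{4n}$ is nondegenerate. So $\Sym^nD_2$
maps isomorphically onto a subisocrystal $P\subseteq D_{2n}$, and
$D_{2n}=P\oplus P^\perp$. The complement is a subisocrystal because $\varphi$ is
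multiplicative.

The class $\sigma^n$ lies in the $K$-span of $b(P)$. Hence $b(x)\cup\sigma^n=0$
for $x\in P^\perp$. But this product is the image of $\ell(x)$ under the
isomorphisms
\[
  H^{2n}(Y,\Oh_Y)\xrightarrow{\ \sigma^n\ }H^{2n}(Y,\Omega_Y^{2n})
  \simeq H^{4n}_{\dR}(Y/K).
\]
Thus $\ell(P^\perp)=0$, and $(P^\perp)_{<1}=0$ by Lemma~\ref{lem:slopes}.
\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The implication (ii)$\Rightarrow$(i) holds by definition. If (iii) holds, then
zero is a slope of $\Sym^nD_2$, and hence of $D_{2n}$ by
Proposition~\ref{prop:sym}. Theorem~\ref{thm:B} gives $\hgt(X)=1$, which is
(ii).

Assume (i), and put $h=\hgt(X)$. Let $\lambda$ be the least slope of $D_2$, and
$\mu$ its multiplicity. The least slope of $\Sym^nD_2$ is $n\lambda$, with
multiplicity $\binom{\mu+n-1}{n}$. By Theorem~\ref{thm:B} and
Proposition~\ref{prop:sym},
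\[
  n\lambda=1-\frac1h,\qquad h=\binom{\mu+n-1}{n}.
\]
Since $\mu\lambda$ is an integer, the first equation shows that $h$ divides
$\mu$. If $\mu\ge2$, the second equation and $n\ge2$ give
$h\ge\binom{\mu+1}{2}>\mu$, which is impossible. So $\mu=h=1$ and $\lambda=0$.
This is (iii).
\end{proof}

The inequality $n\ge2$ was used only in the last step. For $n=1$ the two
equations say $\mu=h$ and $\lambda=1-1/h$, as expected for a $K3$ surface.

The version of the theorem in \cite[Theorem~5.5]{Zou} has a fourth equivalent
condition, on finite generation. We recover it, and show that the top degree
alone detects it. The latter is proved in \cite[Proposition~5.12]{Zou} under
the assumption $H^1(X,\Oh_X)=0$.

\begin{corollary}
In the setting of Theorem~\ref{thm:A}, if $X$ is Frobenius split then every
$H^j(X,W\Oh_X)$ is a finitely generated $W$-module. Otherwise
$H^{2n}(X,W\Oh_X)$ is an infinite-dimensional $k$-vector space.
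\end{corollary}

\begin{proof}
If $X$ is not Frobenius split, then $\hgt(X)=\infty$, and the assertion follows
from Proposition~\ref{prop:height} and Lemma~\ref{lem:V}. If it is, then $F$ is
injective, hence bijective, on the finite groups $H^j(X,\Oh_X)$. By \eqref{eq:V}
and the five lemma, $F$ is bijective on each $H^j(X,W_r\Oh_X)$, and so on their
limit $N$. Then $N/pN=N/VN\subseteq H^j(X,\Oh_X)$ is finite. Since $N$ is a
pro-$p$ group, it is finitely generated over $\mathbb Z_p$.
\end{proof}

\section{Primitive symplectic varieties}\label{sec:primitive}

Zou also proves a dichotomy for varieties that need not lift
\cite[Corollary~4.16]{Zou}, using box products of Cartier modules. It follows
directly from the last identity in \eqref{eq:witt}, which Yobuko used in the
same way for products of varieties \cite[\S4]{Yob23}.

\begin{proposition}[Zou]
Let $X$ be as in Lemma~\ref{lem:criterion}, of dimension $2n\ge4$. Suppose that
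$H^\bullet(X,\Oh_X)=k[\eta]/(\eta^{n+1})$ with $\deg\eta=2$. If $X$ is
quasi-$F$-split, then it is Frobenius split.
\end{proposition}

\begin{proof}
Let $\Phi_m$ have a retraction. The kernel $I$ of
$w_0\colon W_m\Oh_X/p\to\Oh_X$ is the image of $V$, so $I^2=0$ by
\eqref{eq:witt}. Moreover $w_0\circ\Phi_m=F$. If $F\eta=0$, then $\Phi_m(\eta)$
comes from $H^2(X,I)$, and so $\Phi_m(\eta^2)=\Phi_m(\eta)^2=0$. This is
impossible, since $\Phi_m$ is injective on cohomology and $\eta^2\ne0$. Hence
$F\eta=u\eta$ with $u\in k^\times$. Then $F(\eta^n)=u^n\eta^n\ne0$, and
Lemma~\ref{lem:criterion} applies with $m=1$.
\end{proof}

A primitive symplectic variety in the sense of \cite{Zou} satisfies these
hypotheses when its dimension is at least four: the condition on cohomology is
part of the definition, and the Pfaffian of the $2$-form trivialises
$\omega_X$. We do not revisit the results of \cite{Zou} on families and
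deformations.

\begin{thebibliography}{99}

\bibitem{Bau} J.~Baudin, \emph{On the global and local geometry of
quasi-$F$-split varieties with trivial canonical bundle}, arXiv:2607.20272.

\bibitem{Bea} A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la
premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18}
(1983), 755--782.

\bibitem{BO} P.~Berthelot and A.~Ogus, \emph{$F$-isocrystals and de Rham
cohomology.~I}, Invent. Math. \textbf{72} (1983), 159--199.

\bibitem{Bog} F.~Bogomolov, \emph{On the cohomology ring of a simple
hyperk\"ahler manifold (on the results of Verbitsky)}, Geom. Funct. Anal.
\textbf{6} (1996), 612--618.

\bibitem{Crew} R.~Crew, \emph{On torsion in the slope spectral sequence},
Compositio Math. \textbf{56} (1985), 79--86.

\bibitem{Fuj} A.~Fujiki, \emph{On the de Rham cohomology group of a compact
K\"ahler symplectic manifold}, Adv. Stud. Pure Math. \textbf{10} (1987),
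105--165.

\bibitem{vdGK} G.~van der Geer and T.~Katsura, \emph{On the height of
Calabi--Yau varieties in positive characteristic}, Doc. Math. \textbf{8}
(2003), 97--113.

\bibitem{Ill} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie
cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem{KTTWYY} T.~Kawakami, T.~Takamatsu, H.~Tanaka, J.~Witaszek, F.~Yobuko
and S.~Yoshikawa, \emph{Quasi-$F$-splittings in birational geometry},
arXiv:2208.08016.

\bibitem{LZ} A.~Langer and T.~Zink, \emph{De Rham--Witt cohomology for a proper
and smooth morphism}, J. Inst. Math. Jussieu \textbf{3} (2004), 231--314.

\bibitem{Nak} Y.~Nakkajima, \emph{Artin--Mazur heights and Yobuko heights of
proper log smooth schemes of Cartier type, and Hodge--Witt decompositions and
Chow groups of quasi-$F$-split threefolds}, J. Reine Angew. Math. \textbf{787}
(2022).

\bibitem{Ols} M.~Olsson, \emph{Crystalline cohomology of algebraic stacks and
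Hyodo--Kato cohomology}, Ast\'erisque \textbf{316} (2007).

\bibitem{Rez} B.~Reznick, \emph{Sums of even powers of real linear forms}, Mem.
Amer. Math. Soc. \textbf{96} (1992), no.~463.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem{Sti} J.~Stienstra, \emph{The ordinary limit for varieties over
$\mathbb Z[x_1,\dots,x_r]$}, arXiv:math/0212067.

\bibitem{Ver} M.~Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds
and its applications}, Geom. Funct. Anal. \textbf{6} (1996), 601--611.

\bibitem{Yob19} F.~Yobuko, \emph{Quasi-Frobenius splitting and lifting of
Calabi--Yau varieties in characteristic $p$}, Math. Z. \textbf{292} (2019),
307--316.

\bibitem{Yob23} F.~Yobuko, \emph{Quasi-$F$-split and Hodge--Witt},
arXiv:2312.00682.

\bibitem{Zou} H.~Zou, \emph{Quasi-$F$-split primitive symplectic varieties in
positive characteristic}, arXiv:2609.35467.

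\end{thebibliography}

\end{document}
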